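\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\lf}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\begin{document}

\title[Normal forms for extrinsic geometries of $\fsl_3$-type]{Normal Forms for Extrinsic Geometries and Linear Differential Equations of $\fsl_3$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Extrinsic geometry, osculating map, adjoint variety, normal form, symmetric hyperbolic system, ruled embedding}
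\subjclass[2020]{Primary 53A55; Secondary 53A20, 53D10, 35L60}

\begin{abstract}
Doubrov and Morimoto classified the osculating embeddings of $\fsl_3$-type with a transitive symmetry algebra. We give a local classification of all smooth embeddings of this type, with no assumption on symmetries. Every germ has a normal form determined by two arbitrary functions of two variables. At a generic point the unordered pair of these functions is a complete invariant. The ruled embeddings are given by explicit linear systems attached to the solutions of one equation of fourth order in the projective plane. As a consequence, the list of Doubrov and Morimoto holds on an open dense set whenever the symmetry algebra has dimension at least~3.
\end{abstract}

\maketitle
\tableofcontents

\section*{0. Introduction}

The extrinsic geometry of Doubrov, Machida and Morimoto~\cite{DMM} identifies osculating maps of filtered manifolds into flag varieties with involutive systems of linear differential equations. The present paper concerns the class modeled on the adjoint variety of $SL(3,\R)$.

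Let $V=\fsl(3,\R)$, $\kappa(u,u')=2\tr(uu')$ and $L=O(V,\kappa)\cong O(5,3)$. An embedding of \emph{$\fsl_3$-type} is a contact 3-manifold $M$ in the quadric $Q=\{\kappa(u,u)=0\}\subset P^7$ whose weighted osculating flag has the same symbol as that of the adjoint variety (see Section~\ref{s:setup}). Its eight homogeneous coordinates span the solution space of a system
\begin{equation}\label{pde}
\begin{aligned}
X_1^2u&=a_1X_1u+b_1X_2u+c_1u,\\
X_2^2u&=a_2X_1u+b_2X_2u+c_2u,
\end{aligned}
\end{equation}
where $X_1,X_2$ span the contact distribution. Their integral curves are the \emph{asymptotic curves}. Up to non-zero factors, $a_2$ and $b_1$ are the fundamental invariants $\chi_1^R$ and $\chi_1^S$ of~\cite{DM}. We call a germ \emph{generic} if $a_2b_1\ne0$ at its base point. We call it \emph{ruled} if $a_2\equiv0$ or $b_1\equiv0$, that is, if one family of asymptotic curves consists of straight lines.

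Two earlier results describe this class. Doubrov and Morimoto~\cite[Theorem~1]{DM} proved that an embedding with a locally transitive symmetry algebra belongs to one of seven explicit types $(O)$, $(I_0)$, $(I_1)$, $(I_2)$, $(II_0)$, $(II_1)$, $(II_2)$. Here $(O)$ is the flat model and $(I_0)$ is the contact Cayley surface. Before that, Landsberg and Robles~\cite{LR} had shown by exterior differential systems, in the holomorphic category, that the adjoint variety is flexible. They found a class of deformations depending on four functions of one variable, and a general class depending roughly on two functions of two variables. These are counts in the sense of Cartan for analytic germs at general points.

We remove the transitivity hypothesis from the classification. The result is an exact normal form, valid at every point and in the smooth category. We work in the affine chart $\R^6$ of $Q$ given by
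\begin{equation}\label{chart}
u=\begin{pmatrix}\frac{w+z}2&-y&1\\ -\frac q2&-w&x\\ *&\frac p2&\frac{w-z}2\end{pmatrix},
\end{equation}
where $*$ is determined by $\kappa(u,u)=0$. It carries the flat metric
\[
\kappa(du,du)=dz^2+3\,dw^2+2\,dx\,dp+2\,dy\,dq .
\]
Let $\m^4$ be the space of smooth germs $\sigma(\eta,\zeta)$ at $0\in\R^2$ with zero 3-jet. We write $\sigma_{ij}$ for the Taylor coefficient of $\eta^i\zeta^j$. For two germs $\sigma,\tau$ put
\[
\Phi(t,z)=\sigma(t,t^2+z),\qquad \Psi(t,z)=\tau(t,t^2-z),
\]
and consider the following conditions on functions $w,p,q$ of $(x,y,z)$:
\begin{equation}\label{data}
\begin{aligned}
w(t,t,z)&=t^2+\tfrac16\,\partial_t(\Phi+\Psi),\\
(p-q)(t,t,z)&=2tz+\Phi-\Psi,\\
(p+q)(0,0,z)&=(\Phi+\Psi)(0,z).
\end{aligned}
\end{equation}

\begin{thm}\label{t:main}
\begin{enumerate}
\item[(a)] For any $\sigma,\tau\in\m^4$ there is exactly one germ $M_{\sigma,\tau}$ of $\fsl_3$-type which is tangent to the $(x,y,z)$-space at the origin and is the graph of functions $w,p,q$ satisfying~\eqref{data}. It is analytic if and only if $\sigma$ and $\tau$ are analytic.
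\item[(b)] Every smooth germ of $\fsl_3$-type is $L$-equivalent to some $M_{\sigma,\tau}$ with $\sigma,\tau\in\m^4$. The elements of $L$ that bring it to such a form are in bijection with the $5$-dimensional isotropy group of the flat model.
\item[(c)] Every generic germ is equivalent to some $M_{\sigma,\tau}$ with
\begin{equation}\label{norm}
\sigma,\tau\in\m^4,\quad \sigma_{40}=\tau_{40}=1,\quad \sigma_{31}=\tau_{31}=0,\quad \sigma_{41}=\tau_{41}.
\end{equation}
All these germs are generic, and two of them are equivalent if and only if the unordered pairs $\{\sigma,\tau\}$ coincide.
\end{enumerate}
\end{thm}

For ruled germs the system~\eqref{pde} can be written down explicitly. Put
\[
X=\partial_x-y\partial_z,\qquad Y=\partial_y+x\partial_z.
\]

\begin{thm}\label{t:ruled}
The ruled germs correspond precisely to the systems
\begin{equation}\label{ruled}
X^2u=0,\qquad Y^2u=h\,Xu-\tfrac14(Xh)\,u,\qquad h=Y^4\big(f(y,xy+z)\big),
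\end{equation}
where $f(\eta,\zeta)$ is a smooth germ at $0$ satisfying
\begin{equation}\label{quartic}
f_{\eta\eta\eta\eta}f_{\zeta\zeta\zeta\zeta}-4f_{\eta\eta\eta\zeta}f_{\eta\zeta\zeta\zeta}+3f_{\eta\eta\zeta\zeta}^2=0.
\end{equation}
Two solutions give equivalent germs if and only if, modulo polynomials of degree $\le3$, they are related by a transformation
\begin{equation}\label{borel}
f\mapsto \ell^3f\Big(\frac{k_1\eta+k_4\zeta}{\ell},\frac{k_2\zeta}{\ell}\Big),\qquad \ell=k_3+k_5\eta+k_6\zeta,\quad k_1k_2k_3=1 .
\end{equation}
\end{thm}

The normal form also shows that the seven types are forced by the dimension of the symmetry algebra alone.

\begin{thm}\label{t:sym}
Suppose that an embedding of $\fsl_3$-type has a symmetry algebra of dimension at least $3$. Then its germ is transitive at every point where $(a_2,b_1)\neq(0,0)$. On an open dense set it belongs locally to one of the seven types of~\cite{DM}. The number $3$ cannot be replaced by $2$.
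\end{thm}

The paper is organized as follows. In Sections~\ref{s:setup}--\ref{s:frames} we construct normal frames, both on embeddings and on surfaces that can serve as initial data. In Section~\ref{s:cauchy} we show that the structure equations reduce to a determined symmetric hyperbolic system. This is the main step. The use of hyperbolic equations in place of the Cartan--K\"ahler theorem is in the spirit of Yang~\cite{Yang}. In Section~\ref{s:nf} we parametrize the initial data and normalize them weight by weight, following the scheme of Chern and Moser~\cite{CM}. This proves Theorem~\ref{t:main}. Theorems~\ref{t:ruled} and~\ref{t:sym} are proved in Sections~\ref{s:ruled} and~\ref{s:stab}. The classification of~\cite{DM} is used only in Theorem~\ref{t:sym}, and we do not reprove it.

\section{Extrinsic geometry of $\fsl_3$-type}\label{s:setup}

Let $\g=\fsl(3,\R)=\bigoplus_{k=-2}^2\g_k$ be graded by the upper triangular Borel subalgebra $\fb=\g_0\oplus\g_1\oplus\g_2$, with simple roots $\alpha_1,\alpha_2$. As in~\cite{DM}, put
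\[
e_1=E_{21},\ e_2=E_{32},\ e_0=E_{31}=[e_2,e_1],\quad
\check e_1=E_{12},\ \check e_2=E_{23},\ \check e_0=E_{13}.
\]
We also write $e=e_1+e_2$, and $E$ for the highest weight vector $E_{13}\in V$. The adjoint representation embeds $\g$ in the Lie algebra $\lf\cong\wedge^2V$ of $L$, which is graded as $\lf=\bigoplus_{k=-3}^3\lf_k$. The stabilizer of the filtration of $V$ is $L^0=L_0L_+$, where $L_0$ preserves the grading and $L_+=\exp(\lf_1\oplus\lf_2\oplus\lf_3)$. A point of $L/L^0$ is a line in an isotropic 3-space of $V$. Equivalently, it is a point of $Q$ with a null 2-plane in the tangent space.

For a map $F\colon N\to L$ we put $\om=F^{-1}dF=\sum\om_k$. We denote by $\theta_0,\theta_1,\theta_2$ the coefficients of $e_0,e_1,e_2$ in the $\g$-part of $\om$ with respect to $\lf=\g\oplus\g^\perp$.

\begin{df}
Let $\dim N=3$ or $2$. The map $F$ is an \emph{adapted frame} if
\[
\om_{-3}=0,\qquad \om_{-2}=\theta_0e_0,\qquad \om_{-1}\equiv\theta_1e_1+\theta_2e_2 \pmod{\theta_0},
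\]
and if at each point $\theta_0\wedge\theta_1\wedge\theta_2\ne0$ when $\dim N=3$, while $\theta_0\wedge\theta_1\neq0$ and $\theta_0\wedge\theta_2\ne0$ when $\dim N=2$.
\end{df}

For $\dim N=3$ these conditions say exactly that $F\bmod L^0$ is an osculating map of constant symbol $(\g_-,V,L)$ in the sense of~\cite{DMM,DM}, and that $F$ identifies its symbol with the standard one. So the embeddings of $\fsl_3$-type are, locally, the 3-folds $M=\{[FE]\}\subset Q$ with $F$ adapted. The induced conformal metric is $\theta_0^2$. Its kernel is the contact distribution, and the flag $F\bmod L^0$ is obtained by differentiating $FE$ along this distribution. Thus the flag is determined by $M$.

Projective equivalence and $L$-equivalence coincide. Indeed, the osculating hyperplane at $[u]\in M$ is $u^\perp$. If a linear map $a$ takes $M$ to another such 3-fold, every $[u]\in M$ is therefore an eigenline of $a^*a$, where $a^*$ is the $\kappa$-adjoint. A germ of $M$ spans $V$, so $a^*a$ is a scalar. This scalar is positive because the signature is $(5,3)$.

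The flat model $M_0$ has the frame $n=\exp(xe_1+ye_2-\frac z2e_0)$, with $\om(X)=e_1$ and $\om(Y)=e_2$. In the chart~\eqref{chart} it is the graph
\begin{equation}\label{model}
w=xy,\qquad p=y(z-xy),\qquad q=-x(z+xy).
\end{equation}
It is preserved by the diagonal torus $T\subset SL(3,\R)$, which acts by
\[
(x,y,z,w,p,q)\mapsto(\lambda x,\mu y,\lambda\mu z,\lambda\mu w,\lambda\mu^2p,\lambda^2\mu q),\qquad\lambda,\mu\in\R^*.
\]
It is also preserved by the involution $\iota\in L_0$,
\[
\iota(x,y,z,w,p,q)=(y,x,-z,w,q,p).
\]
Conjugation by $\iota$ exchanges $e_1$ with $e_2$ and $\check e_1$ with $\check e_2$, and changes the signs of $e_0$ and $\check e_0$. Let $N_0\subset L_0$ be generated by $-1$, $T$ and $\iota$, and put $B=N_0\exp(\g_1\oplus\g_2)$.

An element of $L_0$ that commutes with $e$ commutes with the principal $\fsl(2)$. Hence it is $\pm1$ on each of the two irreducible summands of $V$, which have dimensions $5$ and $3$. So
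\begin{equation}\label{stab}
\{a\in L_0\mid \Ad(a)e=e\}=\{\pm1,\pm\iota\}.
\end{equation}
Since $\dim\lf_0=\dim\lf_{-1}=6$, the $L_0$-orbit of $e$ is open in $\lf_{-1}$.

\section{The modules $\Gamma_{3,0}$ and $\Gamma_{0,3}$}\label{s:modules}

By~\cite[Section~2]{DM}, $\g^\perp=R\oplus S$, where $R=\Gamma_{3,0}$ and $S=\Gamma_{0,3}$ are irreducible of dimension $10$ and
\[
[R,R]\subset S,\qquad [S,S]\subset R,\qquad [R,S]\subset\g .
\]
We realize both modules by polynomials. The vector $E\wedge e_1E$ is a highest weight vector of weight $\alpha_1+2\alpha_2$, which is three times the second fundamental weight. So for $\xi\in\lf$ the function
\begin{equation}\label{coef}
\gamma\mapsto\kappa(\xi\gamma E,\gamma e_1E),\qquad\gamma\in SL(3,\R),
\end{equation}
is a cubic form in the last row of $\gamma^{-1}$. It vanishes for $\xi\in\g\oplus S$, and it identifies $R$ with the space of cubic forms. The last row of $n^{-1}$ is $(\frac{xy+z}2,-y,1)$. Applying also $\iota$, which exchanges $R$ and $S$, we get on $M_0$
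\begin{equation}\label{xi}
\kappa(\xi u,Xu)=\xi_R\circ\pi_1,\qquad \kappa(\xi u,Yu)=\xi_S\circ\pi_2 .
\end{equation}
Here $\xi_R,\xi_S$ are polynomials of degree $\le3$ in $(\eta,\zeta)$, and
\[
\pi_1=(y,\,xy+z),\qquad\pi_2=(x,\,xy-z)
\]
are the first integrals of $X$ and of $Y$. We identify $R$ and $S$ with polynomials in this way.

The monomial $\eta^i\zeta^j\in R$ has weight $(j-1)\alpha_1+(i+j-2)\alpha_2$ and lies in $\lf_{i+2j-3}$. In particular,
\begin{gather*}
R_{-2}=\langle\eta\rangle,\quad R_{-1}=\langle\eta^2,\zeta\rangle,\quad R_0=\langle\eta^3,\eta\zeta\rangle,\\
R_1=\langle\eta^2\zeta,\zeta^2\rangle,\quad R_2=\langle\eta\zeta^2\rangle,\quad R_3=\langle\zeta^3\rangle .
\end{gather*}
On $R$ we have
\[
e_2=-\partial_\eta,\qquad e_0=2\partial_\zeta,\qquad e_1=-2\eta\partial_\zeta,
\]
while $\check e_1,\check e_2,\check e_0$ act as non-zero multiples of
\begin{equation}\label{plus}
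\zeta\partial_\eta,\qquad \eta(\eta\partial_\eta+\zeta\partial_\zeta-3),\qquad\zeta(\eta\partial_\eta+\zeta\partial_\zeta-3).
\end{equation}
The same operators act on arbitrary functions of $(\eta,\zeta)$, regarded as homogeneous functions of degree $3$ on $\R^3$. The action on $S$ is obtained by conjugating with $\iota$.

Let $R'\subset R$ and $S'\subset S$ be the spaces of homogeneous cubics in $(\eta,\zeta)$. They lie in non-negative degrees, they annihilate $E$, and
\begin{equation}\label{key}
\begin{aligned}
{}[\fb\oplus\langle e_1\rangle,R']&\subset R',&\qquad [S',S']&\subset R',\\
[\fb\oplus\langle e_2\rangle,S']&\subset S',& [R',R']&\subset S'.
\end{aligned}
\end{equation}
For the right column, note that all weights of $S'$ have $\alpha_1$-coefficient $1$. The only weight space of $\lf$ with $\alpha_1$-coefficient $2$ is $\langle\zeta^3\rangle\subset R'$.

Finally, in $\wedge^2V$ the elements $\eta^3,\zeta^3\in R'$ are multiples of $E_{23}\wedge E_{21}$ and $E_{13}\wedge E_{12}$. Hence $\eta^3$ maps $e_2E$ to a non-zero multiple of $e_1E$, and $[\eta^3,\zeta^3]\ne0$. The bracket $\wedge^2R'\to S_3$ is invariant under the $\fsl(2)$ generated by $e_1,\check e_1$. It is therefore a non-zero multiple of the invariant skew form on binary cubics.

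\section{Normal frames}\label{s:frames}

\subsection{Structure equations}
Write $\om=\om_\g+\om_R+\om_S$. The $R$-part of the Maurer--Cartan equation is
\begin{equation}\label{MC}
d\om_R+[\om_\g\wedge\om_R]+\tfrac12[\om_S\wedge\om_S]=0,
\end{equation}
and the $S$-part is symmetric to it.

\begin{df}
An adapted frame is \emph{normal} if $\om_R$ takes values in $R'$ and $\om_S$ takes values in $S'$.
\end{df}

In dimension $3$ the next two propositions recover the Cartan connection and the shape of the structure function found in~\cite[Section~3]{DM}. We give direct proofs, since we need the first of them for surfaces as well.

\begin{prop}\label{p:normal}
Let $\dim N=2$ or $3$. Every adapted frame becomes normal after right multiplication by an $L_+$-valued function. The normal frames over a given map $N\to L/L^0$ are obtained from one of them by right multiplication by $B$-valued functions.
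\end{prop}

\begin{proof}
Replacing $F$ by $F\exp\xi$, with $\xi\colon N\to\g_k^\perp$ and $k\ge1$, adds $\theta_0[e_0,\xi]$ to $\om_{k-2}$ and does not change the lower components. We treat $R$ and $S$ simultaneously and describe the steps for $R$. Write $\om_R=\sum r_{ij}\eta^i\zeta^j$.

The forms $r_{20},r_{01}$ are multiples of $\theta_0$, and $e_0\colon R_1\to R_{-1}$ is bijective. So a unique $\xi$ with $k=1$ makes $\om_R$ and $\om_S$ vanish in negative degrees. After that, only the middle term of~\eqref{MC} contributes in negative degrees. Its coefficient of $\eta$ gives $\theta_0\wedge r_{11}=0$, so a unique $\xi$ with $k=2$ makes $r_{11}=0$. Its coefficient of $\zeta$ then gives $\theta_0\wedge r_{02}=0$, so a unique $\xi$ with $k=3$ makes $r_{02}=0$. The frame is now normal.

By~\eqref{key}, $B$-valued functions preserve normality. Conversely, let $F$ and $Fa$ be normal, with $a\colon N\to L^0$. Choose $K\in\ker\theta_0$ with $\theta_1(K)\theta_2(K)\ne0$. The two values of $\om_{-1}(K)$ lie in $\g_{-1}$ and are conjugate by the $L_0$-part $a_0$ of $a$. An element of $\g_{-1}$ lies in the $T$-orbit of $e$ exactly when its fourth power on $V$ is non-zero. So both values lie in this orbit, and $a_0\in N_0$ by~\eqref{stab}. Modulo $B$ we may then assume that $a=\exp\xi_1\exp\xi_2\exp\xi_3$ with $\xi_k\in\g_k^\perp$. The uniqueness in the three steps gives $\xi_1=\xi_2=\xi_3=0$.
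\end{proof}

In particular, $B$ is the stabilizer in $L$ of the germ of $M_0$ at the origin.

\subsection{Geometric interpretation of $\om_R$ and $\om_S$}

\begin{prop}\label{p:h}
Let $F$ be a normal frame on a 3-manifold, and let $X_0,X_1,X_2$ be dual to $\theta_0,\theta_1,\theta_2$. Then
\begin{equation}\label{hyp}
\om_R(X_1)=0,\qquad\om_S(X_2)=0,
\end{equation}
and $u=FE$ satisfies a system~\eqref{pde}. Moreover, $a_2\equiv0$ if and only if $\om_R\equiv0$, and $b_1\equiv0$ if and only if $\om_S\equiv0$.
\end{prop}

\begin{proof}
By~\eqref{key}, equation~\eqref{MC} modulo $R'$ reads
\[
\theta_2\wedge e_2\om_R+\theta_0\wedge e_0\om_R=0 .
\]
Since $e_2$ and $e_0$ are multiples of the two partial derivatives, this means that $\om_R=\theta_2\,e_2H+\theta_0\,e_0H$ for a function $H$ with values in binary quartics. Together with the symmetric statement, this gives~\eqref{hyp}.

We have $X_2^2u\equiv F\om_R(X_2)e_2E$ modulo $u$ and $X_2u$. This gives the second equation of~\eqref{pde}, and $a_2$ is a non-zero multiple of the coefficient of $\eta^4$ in $H$.

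Now evaluate~\eqref{MC} on $(X_1,X_2)$. Since $d\theta_0(X_1,X_2)=1$ and $e_0+e_1e_2=e_2e_1$, we get
\[
\big(X_1+d\theta_2(X_1,X_2)+\om_\fb(X_1)\big)e_2H+e_2e_1H=0 .
\]
Suppose that $H\equiv c\,\eta^{4-k}\zeta^k\pmod{\zeta^{k+1}}$ at every point, where $1\le k\le4$. The first term is divisible by $\zeta^k$. The second is congruent to $2k(5-k)c\,\eta^{4-k}\zeta^{k-1}$ modulo $\zeta^k$. So $c=0$. By induction, $a_2\equiv0$ implies $H\equiv0$. The case of $S$ is symmetric.
\end{proof}

\section{The Cauchy problem}\label{s:cauchy}

We use the following standard theorem (see~\cite[Chapter~16]{Taylor}). Consider a system $\sum_jA^j(x,U)\partial_jU=C(x,U)$ with smooth coefficients and symmetric matrices $A^j$. Prescribe smooth values of $U$ on a hypersurface with conormal $\nu$, such that $\sum\nu_jA^j$ is positive definite. Then there is a unique germ of a smooth solution. If everything is analytic, so is the solution, by the Cauchy--Kovalevskaya theorem.

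\begin{prop}\label{p:cauchy}
Let $F$ be an adapted frame on a germ of a surface $\Sigma$. There is a unique germ $M$ of $\fsl_3$-type which contains the surface $[FE]$ and whose osculating flag along it is $F\bmod L^0$. It is analytic if $F$ is.
\end{prop}

\begin{proof}
\emph{Step 1. The unknowns.} Let $Z\subset L$ be a small analytic submanifold through $1$ with $T_1Z=\g_-\oplus R\oplus S$. The components $\theta_0,\theta_1,\theta_2,\om_R,\om_S$ of the Maurer--Cartan form give a coframe on $Z$. Put
\[
\vartheta_R=\om_R\bmod R',\qquad \vartheta_S=\om_S\bmod S',\qquad\vartheta=(\vartheta_R,\vartheta_S).
\]
Let $\pr\colon Z\to\R^3$ send $a$ to the coordinates $(x,y,z)$ of $[aE]$. Since $\fb\oplus R'\oplus S'$ preserves the line of $E$, we have
\begin{equation}\label{dpr}
d\pr=\theta_0X_0+\theta_1X_1+\theta_2X_2+(\text{terms linear in }\vartheta),
\end{equation}
where the maps $X_i\colon Z\to\R^3$ form a basis at each point. Hence $(\om_R,\om_S)$ is a coframe on the $20$-dimensional fibers of $\pr$.

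Given a section $s$ of $\pr$, we pull everything back by $s$. The $X_i$ become vector fields on $\R^3$ that depend on $s$ but not on its derivatives, and the left side of~\eqref{dpr} becomes the identity. So $s$ is a normal frame if and only if $\vartheta=0$. In that case the $X_i$ are dual to the $\theta_i$.

By Proposition~\ref{p:normal} and a left translation, we may assume that $F$ is normal, equals $1$ at the base point and takes values in $Z$. By~\eqref{dpr}, $\pr\circ F$ is an embedding, so we regard $F$ as a section over a surface $\Sigma\subset\R^3$. The conditions $\theta_0\wedge\theta_2\ne0$ and $\theta_0\wedge\theta_1\ne0$ say that $X_1$ and $X_2$ are transversal to $\Sigma$.

\emph{Step 2. A determined system.} Regard~\eqref{hyp} as a system of $20$ equations for $s$. In fiber coordinates $U\in\R^{20}$ it has the form
\[
l^k\cdot X_{i(k)}U=m^k,\qquad k=1,\dots,20,\quad i(k)\in\{1,2\}.
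\]
Here $l^k$ and $m^k$ are functions on $Z$, and the row vectors $l^k$ form a basis. Let $\nu$ be a conormal of $\Sigma$, and let $\epsilon_k$ be the sign of $\nu(X_{i(k)})$. Multiplying the $k$-th equation by $\epsilon_k(l^k)^{\top}$ and summing, we get an equivalent system with
\[
A^j=\sum_k\epsilon_kX^j_{i(k)}\,(l^k)^\top l^k .
\]
These matrices are symmetric, and $\sum\nu_jA^j$ is positive definite. So~\eqref{hyp} has a unique solution $s$ with $s|_\Sigma=F$.

\emph{Step 3. The constraints propagate.} We claim that $\vartheta=0$ for this solution. Contracting~\eqref{MC} with $X_1$ and using $\om_R(X_1)=0$, we get for the Lie derivative
\[
\mathcal L_{X_1}\om_R=-[\om_\g(X_1),\om_R]-[\om_S(X_1),\om_S].
\]
Apply~\eqref{dpr} to the vector $X_1$. It shows that $\theta_0(X_1)$ and $\theta_2(X_1)$ are linear in $\vartheta$. So $\om_\g(X_1)$ lies in $\fb\oplus\langle e_1\rangle$ up to terms linear in $\vartheta$. Now reduce modulo $R'$. By~\eqref{key}, every remaining term on the right contains a component of $\vartheta$ as a factor. The same argument applies to $S$. Thus
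\[
\mathcal L_{X_1}\vartheta_R=C_1\vartheta,\qquad \mathcal L_{X_2}\vartheta_S=C_2\vartheta
\]
for some smooth bundle maps $C_1,C_2$. For the components of $\vartheta$ this is a homogeneous linear system with diagonal principal part. After the same changes of sign it is symmetric hyperbolic.

At the points of $\Sigma$ the form $\vartheta_R$ vanishes on $T\Sigma$ and on the transversal vector $X_1$. So it is zero there, and likewise $\vartheta_S$. By uniqueness, $\vartheta=0$. Hence $s$ is a normal frame, which proves existence.

\emph{Step 4. Uniqueness.} Let $M'$ be another such germ, with a normal frame $F'$. Along $\Sigma$ it differs from $F$ by an $L^0$-valued function. So $\om'_{-2}\ne0$ on $\Sigma$, and $\om'_{-1}(K)^4\neq0$ for a vector $K$ spanning its kernel. Hence $F'|_\Sigma$ is adapted, and therefore normal. By Proposition~\ref{p:normal} we can change $F'$ by a $B$-valued function so that it takes values in $Z$ and $F'|_\Sigma=F$. Then it defines a section of $\pr$, which solves~\eqref{hyp} by Proposition~\ref{p:h}. So it equals $s$.
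\end{proof}

\section{The normal form}\label{s:nf}

\subsection{Prenormal germs}
We give weight $1$ to $x,y,t,\eta$ and weight $2$ to $z,\zeta$. The symbol $O(k)$ denotes a smooth germ whose Taylor series has only terms of weight $\ge k$. Let $\delta_\ep\in T$ be the dilation with $\lambda=\mu=\ep$, and put $M^\ep=\delta_\ep^{-1}M$. For $\xi\in\lf_k$ we have $\delta_\ep^{-1}\xi\delta_\ep=\ep^k\xi$.

We call a germ $M$ of $\fsl_3$-type at the origin \emph{prenormal} if it is a graph whose functions $w,p,q$ differ from~\eqref{model} by $O(3)$, $O(4)$, $O(4)$ respectively. Equivalently, the family $M^\ep$ extends smoothly to $\ep=0$ with limit $M_0$.

\begin{prop}\label{p:pre}
A germ with an adapted frame equal to $1$ at the base point is prenormal. If $M$ is prenormal and $a\in L$, then $aM$ is prenormal if and only if $a\in N_0L_+$.
\end{prop}

\begin{proof}
By the Darboux theorem, choose coordinates $(x',y',z')$ centered at the base point in which $\theta_0$ is a multiple of $\theta=dz'+y'dx'-x'dy'$. After a linear change, $\theta_1\equiv dx'$ and $\theta_2\equiv dy'$ modulo $\theta$ at that point. Let $\delta_\ep$ also denote the dilation of these coordinates. The frame $\delta_\ep^{-1}(F\circ\delta_\ep)\delta_\ep$ has Maurer--Cartan form $\sum\ep^k\delta_\ep^*\om_k$. This form extends smoothly to $\ep=0$, with limit $e_1dx'+e_2dy'+ce_0\theta$. The Maurer--Cartan equation forces $c=-\frac12$. So these frames tend to $n$, and $M^\ep$ tends to $M_0$.

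Let $M$ be prenormal. Its contact plane at the origin is $dz=0$, so differentiation along the contact distribution lowers weights by at most $1$. The component of $u$ of degree $2-k$ is $O(k)$. Hence the osculating flag at the origin is the standard one. If $aM$ is also prenormal, it follows that $a\in L^0$. For any $a\in L^0$ with $L_0$-part $a_0$, the family $(aM)^\ep=(\delta_\ep^{-1}a\delta_\ep)M^\ep$ tends to $a_0M_0$. This equals $M_0$ if and only if $a_0\in B\cap L_0=N_0$.
\end{proof}

\subsection{The initial data}

\begin{prop}\label{p:data}
For any $\sigma,\tau=O(4)$ there is exactly one germ of $\fsl_3$-type which is tangent to the $(x,y,z)$-space at the origin and satisfies~\eqref{data}. This gives a bijection between the pairs $\sigma,\tau=O(4)$ and the prenormal germs. Analytic pairs correspond to analytic germs.
\end{prop}

\begin{proof}
For a prenormal germ, the equations~\eqref{data} determine $\Phi\pm\Psi$ uniquely, and $\Phi,\Psi=O(4)$. The maps $(t,z)\mapsto(t,t^2\pm z)$ are diffeomorphisms that preserve weights. So we get unique $\sigma,\tau=O(4)$.

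Conversely, let $\sigma,\tau=O(4)$ be given. We first show that they determine the section $\Sigma=M\cap\{x=y\}$ of a possible germ $M$, and the flags along it. The metric induced on $M$ has rank one, so the metric induced on $\Sigma$ is degenerate. For $r=(p+q)(t,t,z)$ this means
\begin{equation}\label{HJ}
(2r_t+3w_t^2)(1+3w_z^2)=(r_z+3w_tw_z)^2 .
\end{equation}
The functions $w$ and $r(0,z)$ are prescribed by~\eqref{data}. So this first order equation has a unique solution $r$, which defines a surface $\Sigma$. The equation is invariant under dilations, and its solution depends smoothly on parameters. Hence $\Sigma^\ep$ tends smoothly to the section $\Sigma_0$ of $M_0$, and $r=-2t^3+O(4)$.

Let $v\in\R^6$ be the position vector of $\Sigma$. The kernel of the induced metric is spanned by a field $K=\partial_t+O(2)\partial_z$. At the origin,
\[
Kv=\partial_x+\partial_y,\qquad v_z=\partial_z,\qquad K^2v=2\partial_w .
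\]
So near the origin $\langle v_z,K^2v\rangle^\perp$ has signature $(2,2)$. It contains the null vector $Kv$, which lies in exactly two null planes of this space. Let $\Pi$ be the smooth field of such planes that equals $\langle\partial_x,\partial_y\rangle$ at the origin. The contact plane of $M$ is null and contains $Kv$. It is orthogonal to $v_z$ and $K^2v$, because the osculating 3-space and 5-space are orthogonal. Hence it equals $\Pi$.

It remains to find an adapted frame $F$ over the flags $(\Sigma,\Pi)$ with $F(0)=1$. Proposition~\ref{p:cauchy} then gives existence and uniqueness of $M$. By Proposition~\ref{p:normal}, $M$ has an adapted frame equal to $1$ at the origin, so it is prenormal by Proposition~\ref{p:pre}.

Take any frame over these flags with $F(0)=1$. The condition $\Pi\perp T\Sigma$ means $\om_{-3}=0$. The conditions $Kv\in\Pi$ and $K^2v\perp\Pi$ mean $\om_{-2}(K)=0$. At the origin, $\om_{-1}(K)$ is the derivative of the flag along $K$. It is the same for all $\Sigma^\ep$, so it equals its value $e$ for $\Sigma_0$. The orbit of $e$ is open. So after a change of $F$ by an $L_0$-valued function equal to $1$ at the origin, we have $\om_{-1}(K)=e$ everywhere.

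The Maurer--Cartan equation in degree $-3$ now gives $[e,\om_{-2}(\partial_z)]=0$. Since $e$ is injective on $R_{-2}\oplus S_{-2}$, we get $\om_{-2}=\theta_0e_0$. Finally, $\theta_0\ne0$ because $v_z\notin\Pi$. So $F$ is adapted. All the steps preserve analyticity.
\end{proof}

\subsection{The action of the isotropy group}
By Propositions~\ref{p:pre} and~\ref{p:data}, the group $N_0L_+$ acts on the pairs $\sigma,\tau=O(4)$. Let $\sigma_{(k)}$ denote the part of weight $k$ of the Taylor series. We let $\g$ act on $\sigma$ by the operators that define its action on $R$, and on $\tau$ by those for $S$.

\begin{prop}\label{p:action}
\begin{enumerate}
\item[(i)] If $\xi\in\g_k^\perp$, $k\ge1$, then $\exp\xi$ adds $(\xi_R,\xi_S)$ to the terms of weight $k+3$ and does not change the lower terms.
\item[(ii)] If $\xi\in\g_k$, $k\ge1$, then $\exp\xi$ adds $(\xi\sigma_{(4)},\xi\tau_{(4)})$ to the terms of weight $k+4$ and does not change the lower terms.
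\item[(iii)] The torus multiplies $\sigma_{40}$ by $\lambda\mu^{-2}$ and $\tau_{40}$ by $\mu\lambda^{-2}$. The involution $\iota$ exchanges $\sigma$ and $\tau$.
\item[(iv)] If $\sigma,\tau\in\m^4$, then $a_2(0)$ and $b_1(0)$ are non-zero multiples of $\sigma_{40}$ and $\tau_{40}$ respectively.
\end{enumerate}
\end{prop}

\begin{proof}
Consider two smooth families of graphs of $\fsl_3$-type through $M_0$ that agree modulo $\ep^k$. Let $\dot u=(\dot w,\dot p,\dot q)$ be the coefficient of $\ep^k$ in their difference. Put
\[
\nu_1=\kappa(\dot u,Xu)=\dot p+3y\dot w,\qquad \nu_2=\kappa(\dot u,Yu)=\dot q+3x\dot w .
\]
The induced metrics have rank one, so their variation vanishes on $\langle X,Y\rangle$. This gives
\begin{equation}\label{lin}
X\nu_1=0,\qquad Y\nu_2=0,\qquad Y\nu_1+X\nu_2=6\dot w .
\end{equation}
Hence $\nu_1=\dot\sigma\circ\pi_1$ and $\nu_2=\dot\tau\circ\pi_2$ for some functions $\dot\sigma,\dot\tau$. On $x=y=t$ we have $\partial_t=X+Y$, and so
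\[
\dot w=\tfrac16\partial_t(\nu_1+\nu_2),\qquad\dot p-\dot q=\nu_1-\nu_2,\qquad(\dot p+\dot q)|_{t=0}=(\nu_1+\nu_2)|_{t=0}.
\]
Comparison with~\eqref{data} shows that $(\dot\sigma,\dot\tau)$ is exactly the variation of $(\sigma,\tau)$. Note also that the data of $M^\ep$ have the expansion $\sum\ep^j(\sigma_{(j+3)},\tau_{(j+3)})$, and that $(\exp\xi\cdot M)^\ep=\exp(\ep^k\xi)M^\ep$.

(i) The families $\exp(\ep^k\xi)M^\ep$ and $M^\ep$ agree modulo $\ep^k$. Here $\dot u$ equals $\xi u$ up to a vector tangent to the cone over $M_0$. Such vectors are orthogonal to $Xu$ and $Yu$, so~\eqref{xi} gives the claim.

(ii) The map $\dot u\mapsto(\dot\sigma,\dot\tau)$ is equivariant under the local action of $SL(3,\R)$. Indeed, if $\dot u$ is extended homogeneously to the cone, then $\dot\sigma$ is the function~\eqref{coef} with $\dot u(\gamma E)$ in place of $\xi\gamma E$. The group $\exp(s\xi)$ preserves $M_0$, and the first variation of $M^\ep$ has data $(\sigma_{(4)},\tau_{(4)})$. So the data of $\exp(s\xi)M^\ep$ and of $M^\ep$ differ by $s\ep(\xi\sigma_{(4)},\xi\tau_{(4)})$ modulo $s^2\ep$ and $s\ep^2$. Now put $s=\ep^k$.

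(iii) The first claim holds because $\nu_1$ and $\nu_2$ scale like $p$ and $q$. The second is immediate from~\eqref{data}.

(iv) Here $\sigma_{(4)}=\sigma_{40}\eta^4$ and $\tau_{(4)}=\tau_{40}\eta^4$. By~\eqref{lin},
\[
w=xy+\tfrac23(\sigma_{40}y^3+\tau_{40}x^3)+O(4).
\]
Use the affine coordinates as solutions of~\eqref{pde}, so that $c_2=0$, and normalize $X_1x=X_2y=1$. Then $X_2=Y+\rho X+O(2)\partial_z$ with $\rho=O(1)$. The second equation of~\eqref{pde} gives $b_2=O(1)$ for $u=y$, and $a_2=X_2\rho+O(2)$ for $u=x$. For $u=w$ it gives
\[
2\rho+yX_2\rho+4\sigma_{40}y=a_2y+O(2).
\]
So $\rho=-2\sigma_{40}y+O(2)$ and $a_2(0)=-2\sigma_{40}$. Likewise $b_1(0)=-2\tau_{40}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Part (a) is contained in Proposition~\ref{p:data}.

(b) By Proposition~\ref{p:pre} we may start from a prenormal germ, and only elements of $N_0L_+$ need to be considered. Each of them is uniquely a product
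\begin{equation}\label{prod}
\exp\xi_3\,\exp\gamma_2\,\exp\xi_2\,\exp\gamma_1\,\exp\xi_1\,a_0,\qquad \xi_k\in\g_k^\perp,\ \gamma_k\in\g_k,\ a_0\in N_0 .
\end{equation}
A germ $\sigma=O(4)$ lies in $\m^4$ if and only if its coefficients of $\eta^2\zeta$, $\zeta^2$, $\eta\zeta^2$, $\zeta^3$ vanish. These monomials form a basis of $R_1\oplus R_2\oplus R_3$. Fix $a_0,\gamma_1,\gamma_2$ and apply the factors from right to left. By Proposition~\ref{p:action}(i), there is exactly one $\xi_k$ that removes these monomials from $\sigma$ and $\tau$ in weight $k+3$. By (i) and (ii), the later factors do not change this weight. So the normalizing elements are in bijection with the triples $(a_0,\gamma_1,\gamma_2)$, that is, with $B$.

(c) By Proposition~\ref{p:action}(iv), $M_{\sigma,\tau}$ is generic if and only if $\sigma_{40}\tau_{40}\ne0$. We show that there is then exactly one product~\eqref{prod} with $a_0\in T$ that achieves~\eqref{norm}.

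The group $L_+$ does not change $\sigma_{40}$ and $\tau_{40}$. The map $(\lambda,\mu)\mapsto(\lambda\mu^{-2},\mu\lambda^{-2})$ is a bijection of $(\R^*)^2$. So $a_0$ is determined by $\sigma_{40}=\tau_{40}=1$. Each $\xi_k$ is determined as in (b), and after $\exp\xi_1$ we have $\sigma_{(4)}=\tau_{(4)}=\eta^4$.

The operators~\eqref{plus} send $\eta^4$ to $4\eta^3\zeta$, $\eta^5$ and $\eta^4\zeta$. So $\gamma_1=s_1\check e_1+s_2\check e_2$ adds $c(s_1,s_2)$ to $(\sigma_{31},\tau_{31})$, with a constant $c\neq0$. This determines $\gamma_1$. Since $\iota$ changes the sign of $\check e_0$, the element $\gamma_2=s_0\check e_0$ adds $c'(s_0,-s_0)$ to $(\sigma_{41},\tau_{41})$, with $c'\ne0$. This determines $\gamma_2$. No factor changes a coefficient that was normalized before it.

Finally, $-1$ acts trivially, and $\iota$ exchanges $\sigma$ and $\tau$ and preserves~\eqref{norm}. This proves (c).\qed

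\section{Embeddings with vanishing $\chi^R$ or $\chi^S$}\label{s:ruled}

We prove Theorem~\ref{t:ruled}. Equation~\eqref{quartic} may be viewed as an integrated form of the compatibility conditions of~\cite[Proposition~3]{DM} in the ruled case.

\subsection{The potential}
By Proposition~\ref{p:h} and the symmetry $\iota$, a ruled germ has a normal frame with $\om_S=0$. As observed in~\cite[Proposition~5]{DM}, the form $\om_\g$ is then flat. So $\om_\g=\gamma^{-1}d\gamma$, where $\gamma\colon M\to SL(3,\R)$ equals $1$ at the base point. After a $B$-valued change of frame we have $\gamma=n$. This defines coordinates $(x,y,z)$ on $M$, which in this section are not the ambient ones.

Equation~\eqref{MC} now says that $\Ad(n)\om_R=dP$ for some $P\colon M\to R$. By~\eqref{hyp}, $XP=0$, so $P$ depends only on the point $a=\pi_1(x,y,z)$. The operator $\Ad(n^{-1})$ acts on polynomials by the substitution
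\[
(\eta,\zeta)\mapsto a+(\eta,\ 2x\eta+\zeta).
\]
So normality means that the polynomials in the image of $dP_a$ have zero 2-jet at $a$. Put $f(a)=P_a(a)$. Differentiating three times, we see that this holds if and only if $P_a$ is the cubic Taylor polynomial of $f$ at $a$.

The only remaining part of the Maurer--Cartan equation is $[dP\wedge dP]=0$. When centered at $a$, the two partial derivatives of $P$ are the cubic terms of the Taylor series of $f_\eta$ and $f_\zeta$. By Section~\ref{s:modules}, their bracket vanishes if and only if~\eqref{quartic} holds. Conversely, for any solution $f$ of~\eqref{quartic}, the form $\om=n^{-1}dn+\Ad(n^{-1})dP$ satisfies the Maurer--Cartan equation. It therefore comes from a normal frame with $\om_S=0$.

\subsection{Equivalence}
The germ is flat exactly when $f$ is a polynomial of degree $\le3$. Otherwise, by Proposition~\ref{p:normal}, the normal frames with $\om_S=0$ differ by a sign and by functions with values in the Borel subgroup of $SL(3,\R)$. Such a change multiplies $\gamma$ on the right and does not affect $\Ad(\gamma)\om_R$. The remaining freedom is to add a constant to $P$, and to multiply $\gamma$ on the left by a constant element of the Borel subgroup. The first adds a polynomial of degree $\le3$ to $f$, and the second gives the transformations~\eqref{borel}.

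\subsection{Corresponding systems of PDEs}
The substitution above gives
\[
\om(X)=e_1,\qquad\om(Y)\equiv e_2+\tfrac16h\,\eta^3+\tfrac1{16}(Xh)\,\eta^2\zeta\pmod{\eta\zeta^2,\ \zeta^3}.
\]
For $u=FE$ we get $Xu=Fe_1E$ and $Yu=Fe_2E$. Hence
\[
X^2u=0,\qquad Y^2u=c\,hXu+c'(Xh)u,
\]
with constants $c\ne0$ and $c'$ that do not depend on $f$. The field $[X,Y]$ commutes with $X$ and $Y$, so $X^2u=0$ implies $X^4Y^2u=0$. Since $X^5h=0$, this gives $(c+4c')(X^4h)Xu=0$. The solution $f=\zeta^4$ has $X^4h\ne0$, so $c'=-c/4$. Renaming $cf$ as $f$, we obtain~\eqref{ruled}.\qed

\section{The case of a non-trivial stabilizer}\label{s:stab}

The following statement was proved in~\cite[Section~4.2]{DM} for transitive embeddings.

\begin{prop}\label{p:cayley}
Suppose that $(a_2,b_1)\ne(0,0)$ at a point and that a non-zero infinitesimal symmetry vanishes there. Then the germ at this point is the contact Cayley surface $X^2u=0$, $Y^2u=6Xu$.
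\end{prop}

\begin{proof}
We may assume that the germ is $M_{\sigma,\tau}$ with $\sigma_{40}\ne0$. By Proposition~\ref{p:pre}, the symmetry has the form $\xi=\xi_0+\xi_+$ with $\xi_0\in\g_0$ and $\xi_+\in\lf_1\oplus\lf_2\oplus\lf_3$.

No non-trivial element of $L_+$ preserves the germ. Indeed, by Proposition~\ref{p:action} and~\eqref{plus}, its first non-trivial factor from the right in~\eqref{prod} changes a Taylor coefficient that the later factors leave unchanged. So $\xi_0\neq0$. Since $\sigma_{40}$ is preserved, $\xi_0$ is tangent to the subgroup $\lambda=\mu^2$ of $T$.

The weights of $\lf_1\oplus\lf_2\oplus\lf_3$ are $i\alpha_1+j\alpha_2$ with $i,j\ge0$ and $i+j>0$. The eigenvalues of $\ad\xi_0$ on this space are proportional to $2i+j$, so they are non-zero. Hence $\xi$ is $L_+$-conjugate to $\xi_0$. We may thus assume that the germ is prenormal and invariant under the dilations in which $x,y,z$ have degrees $2,1,3$.

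Normalize $X_1x=X_2y=1$ and $c_1=c_2=0$ as before. Then $X_1$ and $X_2$ are homogeneous of degrees $-2$ and $-1$. The coefficients $a_1,b_1,b_2$ have negative degrees, so they vanish. The coefficient $a_2$ has degree $0$, so it is a non-zero constant. The fields $[X_i,[X_1,X_2]]$ have degrees less than $-3$, so they vanish too. Thus $X_1,X_2$ generate the Heisenberg algebra, and a constant rescaling of $X_1$ gives the stated system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Let $(a_2,b_1)\ne(0,0)$ at a point. If the stabilizer of this point is trivial, its orbit has dimension $3$. Otherwise the germ is the contact Cayley surface, which is transitive. In both cases \cite[Theorem~1]{DM} applies. On the interior of the set $a_2=b_1=0$ the embedding is flat by Proposition~\ref{p:h}.

For the last claim, take in Theorem~\ref{t:ruled} a nowhere analytic function $f=f(\eta)$ with $f''''\ne0$. It solves~\eqref{quartic}, and $h=f''''(y)$. So the left translations generated by $e_0$ and $e_1$ are symmetries. A transitive germ is an orbit of a Lie group, so it is analytic, and then so is its potential. Hence this embedding is not transitive near any point.
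\end{proof}

\section{Summary of the results}

Every smooth embedding of $\fsl_3$-type has an open dense set on which each germ belongs to exactly one of the following classes.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Class}&\textbf{Complete invariant}&\textbf{Transitive types}\\
\hline
flat& none &$(O)$\\
\hline
ruled, not flat& a solution $f$ of~\eqref{quartic}, modulo&$(I_0)$, $(I_1)$, $(I_2)$\\
& cubic polynomials and~\eqref{borel}&\\
\hline
generic& an unordered pair $\{\sigma,\tau\}$,&$(II_0)$, $(II_1)$, $(II_2)$\\
& subject only to~\eqref{norm}&\\
\hline
\end{tabular}
\end{center}
\medskip

At the remaining points the germ still has a normal form $M_{\sigma,\tau}$, unique up to the five parameters of Theorem~\ref{t:main}(b). There we do not give a closed formula for the dependence of $(\sigma,\tau)$ on these parameters.

\end{document}
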